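\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Stark formulae from Stickelberger's theorem]
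{Generalized Stark formulae from Stickelberger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tan's generalized Stark formula over global
function fields. The formula is deduced, in all ranks at once, from the
classical annihilation of divisor class groups by Stickelberger elements.
The deduction uses class field theory and the lifting of one cocycle.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

This paper gives a new proof of the main theorem of Tan's paper
\cite[Theorem 5.1]{tan}, restated below as Theorem \ref{t:main}. The theorem
expresses the leading term of a Stickelberger element as a refined regulator
of units, in the manner of Gross \cite{gross}, and it contains the $p$-part
of Rubin's conjecture \cite{rubin} in characteristic $p$. Our proof needs only
class field theory, Artin--Schreier theory and Weil's classical results on
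abelian $L$-functions.

We set up the notation first, and then compare the proof with the earlier ones.
Let $k$ be a global function field of characteristic $p$ with constant field
$\F_q$, and let $S$ and $T$ be disjoint non-empty finite sets of places of $k$.
Let $K/k$ be a finite abelian extension, unramified outside $S$, with group
$\Gamma$. If $V$ is a set of places of $k$, then $V(F)$ is the set of places
above $V$ in a finite extension $F$.

\begin{assumption}\label{a:split}
We are given a proper subset $S_0=\{v_1,\dots,v_n\}$ of $S$, with $n\ge1$
elements, all of which split completely in $K$. We fix a place $w_i$ of $K$
above each $v_i$.
\end{assumption}

On the analytic side, each finite abelian $F/k$ unramified outside $S$ has an
equivariant $L$-function
\[
\Theta_F(x)=\prod_{v\in T}\bigl(1-[v](qx)^{\deg v}\bigr)
\prod_{v\notin S}\bigl(1-[v]x^{\deg v}\bigr)^{-1}.
\]
Because $S$ and $T$ are non-empty, this is a polynomial over $\Z[\Gal(F/k)]$
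(\cite[Chapter V]{tate}, \cite{gross}). Galois groups act on the left, $[v]$ is
the geometric Frobenius, and reciprocity maps send uniformizers to geometric
Frobenius elements. Thus $\chi(\Theta_K(q^{-s}))$ is the modified Artin
$L$-function of $\chi^{-1}$, as is usual in Stark's conjectures; see Remark
\ref{r:frob}. Let $a\in\Z[\Gamma]$ be the coefficient of $t^n$ in
$\Theta_K(1+t)$.

On the arithmetic side, let $U$ be the group of $S(K)$-units of $K$ that are
congruent to $1$ at $T(K)$. It is free abelian of finite rank. Fix a finite
extension $E$ of $\Q_p$ containing the values of all characters $\chi$ of
$\Gamma$, and put
\[
e_\chi=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\chi(\gamma)\gamma^{-1},\qquad
U_\chi=e_\chi(E\otimes U),\qquad r_\chi=\dim_E U_\chi .
\]
Exterior powers are taken over $\Z[\Gamma]$, and $\Q M$ means $\Q\otimes M$,
written additively. Given $\Gamma$-linear maps $\Phi_1,\dots,\Phi_n$ from $U$ to
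$E[\Gamma]$, we define a linear map on $\Q\Lambda^nU$ by
\[
(\Phi_1\wedge\dots\wedge\Phi_n)(y_1\wedge\dots\wedge y_n)=\det(\Phi_i(y_j)).
\]

\begin{definition}
Rubin's lattice $\Lambda^n_{S,T}$ consists of the $y\in\Q\Lambda^nU$ such that
$e_\chi y=0$ whenever $r_\chi>n$, and
$(\Phi_1\wedge\dots\wedge\Phi_n)(y)\in\Z[\Gamma]$ for all
$\Phi_i\in\Hom_\Gamma(U,\Z[\Gamma])$.
\end{definition}

Since $\Pic^0(K)$ is finite and $S_0\ne S$, we can choose
$u_1,\dots,u_n\in\Q U$ with $\ord_{w_j}(u_j)=1/\deg v_j$ and with
$\ord_w(u_j)=0$ for the other $w\in S_0(K)$. Put
\begin{equation}\label{e:eps}
\epsilon=a\cdot u_1\wedge\dots\wedge u_n\in\Q\Lambda^nU .
\end{equation}
The $p$-part of Rubin's conjecture amounts to
$\epsilon\in\Z_{(p)}\Lambda^n_{S,T}$. Tan's theorem adds that the same element
satisfies
\[
\theta_G\equiv\cR_H(\epsilon)\pmod{I_H^{n+1}}
\]
for every abelian extension $L/k$ that contains $K$, is unramified outside $S$,
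and has $H=\Gal(L/K)$ pro-$p$. Here $\theta_G$ is the Stickelberger element of
$G=\Gal(L/k)$, $I_H$ is the relative augmentation ideal, and $\cR_H$ is a
determinant of reciprocity maps.

The proof in \cite{tan} starts from the $p$-part of Gross's refined class number
formula \cite{tan94} over every field between $k$ and $K$. It factors Gross's
regulator into absolutely irreducible polynomials, which matches the two sides
up to Galois conjugation of characters. That ambiguity is then removed by
Hayes's theorem for $n=1$ \cite{hayes}, which rests on Drinfeld modules.

A later route goes through Burns's leading term theorem in Weil-\'etale
cohomology \cite{burns}. From it Burns, Kurihara and Sano
\cite[Theorem 1.1 and Corollary 1.2]{bks} deduce the conjecture of Mazur, Rubin
and Sano over function fields, a wider family of congruences of the above kind.
That route also treats the primes other than $p$, which we do not. The appendix
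to \cite{burns}, by Burns, Lai and Tan, proves the main conjectures of geometric
Iwasawa theory without crystalline cohomology or Drinfeld modules. The work
closest to ours in its starting point is that of Kueh, Lai and Tan \cite{klt}.
They derive a main conjecture from the annihilation theorem, but they take
Gross's formula as a further input. The proof below uses no main conjecture,
no Weil-\'etale complex, and no case of the formulae of Gross and Hayes.

The argument runs as follows. An inclusion--exclusion identity shows that
$\theta_G\in I_H^n$, and that the leading term is an integral multilinear form
$P(\phi_1,\dots,\phi_n)$ in homomorphisms $\phi_i:k_{v_i}^*\to E$. To see that
$\chi(P)$ is a determinant, it is enough to show that it vanishes whenever
$\sum\phi_i$ vanishes on $U_\chi$. Such a relation gives a cocycle $b$ for
$\chi$. We deform $\chi$ to a character $\psi$ and deform $b$ along with it,
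alternately imposing local conditions on $\psi$ at $S_0$ and on $b$ at
$S\setminus S_0$. There is no obstruction, since both sets are proper subsets of
$S$. For $\chi\neq1$ the result is a quotient of a class group on which the
Galois group acts by $\psi$, so Stickelberger's theorem gives $\psi(\theta_G)=0$.

Several ingredients are borrowed. The independence of decomposition groups and
the local Leopoldt property (Section \ref{ss:max}) come from Kisilevsky
\cite{kis} and Tan \cite{tan94,tan}. The use of the latter to obtain
integrality, and of the constant $\Z_p$-extension to fix a scalar, follows
\cite{tan}. Lifting with local conditions in characteristic $p$ is a method of
Katz \cite{katz} and Harbater \cite{harb}. The link between regulators and
deformations of reducible representations appears in the proof of the
Gross--Stark conjecture by Ribet's method \cite{ddp,dkv}. There the $L$-function
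produces the representation, by way of modular forms; here the representation
produces a zero of the $L$-function. We prove what we use from these sources.

\section{Admissible extensions and local conditions}\label{s:adm}

In this section we construct global classes with prescribed local behavior, and
use them to describe the augmentation quotients. Homomorphisms and cochains on
topological groups are always continuous.

\subsection{Prescribing local behavior}
Let $k_S$ be the maximal separable extension of $k$ unramified outside $S$.
For $F=k$ or $K$ put $\Pi_F=\Gal(k_S/F)$, and write $\Pi=\Pi_k$. For a place $w$
of $F$, let $\Pi_w$ be the absolute Galois group of $F_w$, with a fixed
decomposition map to $\Pi_F$. At $v_i$ we use a place of $k_S$ above $w_i$.
Local class field theory identifies $\Hom(\Pi_w,E)$ with $\Hom(F_w^*,E)$.

We use global class field theory in the following form.

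\begin{lemma}\label{l:cft}
Let $F=k$ or $K$, let $\emptyset\ne V\subset S$, and let
$\beta_w\in\Hom(F_w^*,E)$ for $w\in V(F)$. If $\sum\beta_w$ vanishes on the
$V(F)$-units, then the $\beta_w$ are the restrictions of a unique
$\beta\in\Hom(\Pi_F,E)$ unramified outside $V(F)$.
\end{lemma}

\begin{proof}
The quotient of $\prod_{w\in V(F)}F_w^*\times\prod_{w\notin V(F)}\cO_w^*$ by the
$V(F)$-units is an open subgroup of finite index in the idele class group. As
$E$ is uniquely divisible, $\sum\beta_w$ extends uniquely to the idele class
group. The extension has bounded image, so it factors through the reciprocity
map.
\end{proof}

If one place of $S$ is left free, no condition is needed.

\begin{lemma}\label{l:as}
Let $V$ be a proper subset of $S$.
\begin{enumerate}
\item For $F=k$ or $K$ we have $H^2(\Pi_F,\Z_p)=0$, and the restriction map
$\Hom(\Pi_F,\Z_p)\to\bigoplus_{w\in V(F)}\Hom(\Pi_w,\Z_p)$ is surjective.
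\item For each character $\chi$ of $\Gamma$ we have $H^2(\Pi,E(\chi))=0$, and
the map $H^1(\Pi,E(\chi))\to\bigoplus_{v\in V}H^1(\Pi_v,E(\chi))$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the ring of $S(F)$-integers of $F$, let $\bar A$ be its integral
closure in $k_S$, and put $\wp(y)=y^p-y$. Artin--Schreier equations are \'etale,
so $\wp:\bar A\to\bar A$ is surjective with kernel $\F_p$. Each finite Galois
layer of $\bar A/A$ contains an element of trace $1$, so $H^j(\Pi_F,\bar A)=0$
for $j>0$. Hence
\[
H^2(\Pi_F,\F_p)=0,\qquad H^1(\Pi_F,\F_p)=A/\wp A .
\]
Likewise $H^1(\Pi_w,\F_p)=F_w/\wp F_w$, and $\wp F_w$ is open in $F_w$. By strong
approximation $A$ is dense in $\prod_{w\in V(F)}F_w$. This proves (1) with
$\F_p$ in place of $\Z_p$.

Now any $2$-cocycle with values in $\Z_p$ can be written $df+pc$ with $c$ again
a cocycle. Iterating and summing gives $H^2(\Pi_F,\Z_p)=0$. In particular,
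homomorphisms $\Pi_F\to\F_p$ lift to $\Z_p$. So any family of local homomorphisms
to $\Z_p$ is the restriction of a global one plus $p$ times another family, and
iterating proves (1).

Cochains are bounded, so (1) also holds with coefficients in $E$. Since
$|\Gamma|$ is invertible in $E$, restriction gives
\begin{align*}
H^j(\Pi,E(\chi))&=H^j(\Pi_K,E(\chi))^\Gamma,\\
H^1(\Pi_v,E(\chi))&=\Bigl(\bigoplus_{w\mid v}H^1(\Pi_w,E(\chi))\Bigr)^\Gamma ,
\end{align*}
and taking $\Gamma$-invariants is exact. Thus (2) follows from (1) for $F=K$.
\end{proof}

\subsection{The decomposition groups}\label{ss:max}

\begin{definition}
An extension $L$ of $K$ is \emph{admissible} if $L/k$ is abelian and unramified
outside $S$, and $H=\Gal(L/K)$ is pro-$p$. We then write $G=\Gal(L/k)$, and
$\bar g$ for the image in $\Gamma$ of $g\in G$.
\end{definition}

The largest admissible extension $\LL$ is the compositum of $K$ with the maximal
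abelian pro-$p$ extension of $k$ in $k_S$. Put $\GG=\Gal(\LL/k)$ and
$\HH=\Gal(\LL/K)$. Then $\Hom(\GG,\Z_p)=\Hom(\Pi,\Z_p)$. By Lemma \ref{l:as}(1),
every homomorphism $\Pi\to\Z/p^m$ lifts to $\Z_p$, so the maximal abelian
pro-$p$ quotient of $\Pi$ is torsion-free. The group $\HH$ embeds in it. Being a
torsion-free abelian pro-$p$ group, $\HH$ is a product of copies of $\Z_p$.

Let $D_i$ be the pro-$p$ completion of $k_{v_i}^*=K_{w_i}^*$. It too is a
product of copies of $\Z_p$. Since $v_i$ splits in $K$, the reciprocity map
gives $\rec_i:D_i\to\HH$, whose image is the decomposition group of $v_i$ in
$\GG$. Applying Lemma \ref{l:as}(1) with $F=k$ and $V=S_0$ to each coordinate
of $D_i$, we obtain homomorphisms
\begin{equation}\label{e:pi}
\pi_i:\GG\longrightarrow D_i,\qquad \pi_i\circ\rec_i=\mathrm{id},\qquad
\pi_i\circ\rec_j=1\quad(j\ne i).
\end{equation}
In particular $\rec_i$ is injective, and we regard $D_i$ as a subgroup of $\HH$.
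Homomorphisms on $D_i$ are evaluated on $U$ through $U\subset K_{w_i}^*$.

\begin{lemma}\label{l:leop}
For each $i$, the map $\Hom(D_i,\Z_p)\to\Hom(U,\Z_p)$ is surjective. The same
holds with $E$ in place of $\Z_p$.
\end{lemma}

\begin{proof}
If $u\in U$ is a $p$th power in $K_{w_i}$, then $du=0$, so $u$ is a $p$th power
in $K$. Its root again lies in $U$. Thus $U/U^p$ embeds in
$D_i/D_i^p=K_{w_i}^*/K_{w_i}^{*p}$. Every homomorphism $U\to\F_p$ therefore
extends to $D_i$, and then lifts to $\Z_p$. Apply Nakayama's lemma, and tensor
with $E$ for the last assertion.
\end{proof}

\subsection{The augmentation quotients}
For an admissible $L$, let $\Z[[G]]=\varprojlim\Z[\Gal(F/k)]$, where $F$ runs
over the finite extensions of $K$ in $L$. Let $I_H^m$ be the limit of the $m$th
powers of the kernels of $\Z[\Gal(F/k)]\to\Z[\Gamma]$. The quotient
$Q_H=I_H^n/I_H^{n+1}$ is a $\Z[\Gamma]$-module.

For $\alpha\in\Hom(\GG,\Z_p)$, the character
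\begin{equation}\label{e:char}
g\longmapsto\bar g\,(1+t)^{\alpha(g)}
\end{equation}
induces a ring homomorphism $\Z[[\GG]]\to\Z_p[\Gamma][[t]]$ that carries
$I_\HH^m$ into $(t^m)$. Taking the coefficient of $t^n$ defines
$\ev_\alpha:Q_\HH\to\Z_p[\Gamma]$.

\begin{lemma}\label{l:ev}
An element of $Q_\HH$ killed by every $\ev_\alpha$ is zero. Consequently $Q_\HH$
is torsion-free, and the $\ev_\alpha$ also separate the elements of $\Q Q_\HH$.
\end{lemma}

\begin{proof}
Let $\xi\in I_\HH^n$ be killed by every $\ev_\alpha$. Take an admissible $L$ with
$H\simeq\Z_p^d$, a basis $h_1,\dots,h_d$ of $H$, and lifts $\tilde\gamma\in G$ of
the elements of $\Gamma$. The $\tilde\gamma$ form a basis of $\Z_p[[G]]$ over
$\Z_p[[H]]=\Z_p[[s_1,\dots,s_d]]$, where $s_j=h_j-1$. The image of $\xi$ is
$\sum\tilde\gamma f_\gamma(s_1,\dots,s_d)$ plus terms of higher degree, with each
$f_\gamma$ a form of degree $n$. For $\alpha\in\Hom(G,\Z_p)$ we get
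\[
0=\ev_\alpha(\xi)=\sum_\gamma f_\gamma(\alpha(h_1),\dots,\alpha(h_d))\,\gamma .
\]
Every homomorphism $H\to|\Gamma|\Z_p$ extends to such an $\alpha$, so all the
$f_\gamma$ vanish.

Each finite admissible extension lies in such an $L$. If $H'$ is its group over
$K$, it follows that $\xi$ vanishes in $\Z_p\otimes Q_{H'}$. But $Q_{H'}$ is
killed by the $p$-power $|H'|$, so $\xi$ vanishes in $Q_{H'}$. Hence
$\xi\in I_\HH^{n+1}$.
\end{proof}

\section{Stickelberger elements as multilinear forms}\label{s:stick}

In this section we recall the classical facts that we need about $\Theta_F$, and
then write the leading term of the Stickelberger element as an integral.

\subsection{The classical facts}

\begin{definition}
The Stickelberger element of an admissible $L$ is
$\theta_G=(\Theta_F(1))_F\in\Z[[G]]$. We write $\theta=\theta_\GG$, and view it
as a $\Z$-valued measure on $\GG$. For a $p$-adic character $\psi$ of $\GG$ we
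put $\psi(\theta)=\int\psi\,d\theta$.
\end{definition}

The order of vanishing of $\chi(\Theta_K(x))$ at $x=1$ is $r_\chi$, and
\begin{equation}\label{e:order}
r_\chi=\begin{cases}
\#\{v\in S:\chi\text{ is trivial on }\Pi_v\}&\text{if }\chi\ne1,\\
\#S-1&\text{if }\chi=1
\end{cases}
\end{equation}
(see \cite[Chapters I and V]{tate} or \cite{pop}). So $r_\chi\ge n$, and
$\chi(a)=0$ exactly when $r_\chi>n$.

If $v\in S$ splits completely in $F$, then $\Theta_F$ is $1-x^{\deg v}$ times the
polynomial attached to the non-empty set $S\setminus\{v\}$. Thus
$\Theta_F(1)=0$. Writing $\GG_v$ for the decomposition group, we obtain
\begin{equation}\label{e:split}
\theta\text{ maps to zero in }\Z[[\GG/\GG_v]]\text{ for every }v\in S .
\end{equation}

The last fact is Stickelberger's theorem for function fields, due to Tate and
Deligne \cite[Chapter V]{tate}. We recall its short derivation from Weil's
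formula.

\begin{proposition}\label{p:stick}
For every finite abelian $F/k$ unramified outside $S$, the element $\Theta_F(1)$
annihilates the group $\Pic^0(F)$ of divisor classes of degree zero.
\end{proposition}

\begin{proof}
Let $J$ be the Jacobian over $\F_q$ of the curve with function field $F$, let
$\Fr$ be its Frobenius endomorphism, and let $\ell\neq p$ be a prime. For a
character $\rho$ of $\Gal(F/k)$, Weil's formula says that $\det(1-x\Fr)$ on the
$\rho$-eigenspace of $\overline{\Q}_\ell\otimes T_\ell J$ equals
$\prod(1-\rho([v])x^{\deg v})^{-1}$, taken over the places where $\rho$ is
unramified. There is an extra factor $(1-\zeta x)(1-q\zeta x)$ if $\rho$ has the
form $[v]\mapsto\zeta^{\deg v}$. Since $S$ and $T$ are non-empty, this determinant
divides $\rho(\Theta_F(x))$ in either case. By the Cayley--Hamilton theorem, the
endomorphism $\Fr^{d}\Theta_F(\Fr^{-1})$, with $d=\deg\Theta_F$, is zero on
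$T_\ell J$ and hence on $J$. Finally, $\Fr$ is the identity on
$\Pic^0(F)\subset J(\F_q)$.
\end{proof}

\subsection{The leading term}

\begin{proposition}\label{p:incl}
We have
\begin{equation}\label{e:incl}
\theta=\int_\GG g\prod_{i=1}^n\bigl(1-\pi_i(g)^{-1}\bigr)\,d\theta(g).
\end{equation}
In particular, $\theta\in I_\HH^n$.
\end{proposition}

\begin{proof}
Expand the product. The term indexed by $\Sigma\subset\{1,\dots,n\}$ is, up to
sign, the image of $\theta$ under the endomorphism
$g\mapsto g\prod_{i\in\Sigma}\pi_i(g)^{-1}$ of $\GG$. If $j\in\Sigma$, this
endomorphism kills $D_j$ by \eqref{e:pi}, so the term is zero by
\eqref{e:split}. The empty set contributes $\theta$. In each finite quotient the
integral is a finite $\Z$-linear combination of values of the integrand, which
gives the last assertion.
\end{proof}

\begin{definition}
For $\phi_i\in\Hom(D_i,E)$, $1\le i\le n$, put
\[
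P(\phi_1,\dots,\phi_n)=\int_\GG\bar g\prod_{i=1}^n\phi_i(\pi_i(g))\,d\theta(g)
\in E[\Gamma],
\]
and put $P_\chi=\chi\circ P$.
\end{definition}

The form $P$ is $E$-multilinear, and its value lies in $\Z_p[\Gamma]$ when the
$\phi_i$ take values in $\Z_p$. Applying the character \eqref{e:char} to
\eqref{e:incl} gives
\begin{equation}\label{e:evtheta}
\ev_\alpha(\theta)=P(\alpha|_{D_1},\dots,\alpha|_{D_n}).
\end{equation}
Similarly, put $R_m=E[t]/(t^m)$ and let $\psi:\GG\to R_{n+1}^*$ be a character.
If $\psi\equiv\chi\pmod t$, and $\psi\equiv1+t\phi_i\pmod{t^2}$ on each $D_i$,
then \eqref{e:incl} gives
\begin{equation}\label{e:psitheta}
\psi(\theta)=P_\chi(\phi_1,\dots,\phi_n)\,t^n .
\end{equation}

One value of $P$ is known. The constant $\Z_p$-extension defines
$\deg\in\Hom(\GG,\Z_p)$, with $\deg([v])=\deg v$. Its restriction to $D_i$ is
$\delta_i=\deg(v_i)\ord_{w_i}$. For $\alpha=\deg$, the character \eqref{e:char}
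sends $\theta$ to $\Theta_K(1+t)$. Indeed, by the Euler products, these two
elements of $\Z_p[\Gamma][[t]]$ agree after applying any $\chi$ and setting $1+t$
equal to any root of unity of $p$-power order. Therefore
\begin{equation}\label{e:const}
P(\delta_1,\dots,\delta_n)=\ev_{\deg}(\theta)=a .
\end{equation}

\section{The main theorem}\label{s:main}

In this section we recall Tan's refined regulator and state his theorem.

\subsection{The refined regulator}
Choose lifts $\tilde\gamma\in\GG$ of the elements of $\Gamma$. The formula
\[
\cR_\HH(y_1\wedge\dots\wedge y_n)=
\det\Bigl(\sum_{\gamma\in\Gamma}\tilde\gamma\,
\bigl(\rec_i(\gamma^{-1}y_j)-1\bigr)\Bigr)_{i,j}\bmod I_\HH^{n+1}
\]
defines a map $\Lambda^nU\to Q_\HH$ that does not depend on the lifts. We extend
it linearly to $\cR_\HH:\Q\Lambda^nU\to\Q Q_\HH$. By Lemma \ref{l:ev}, $Q_\HH$
is a subgroup of the target.

\begin{definition}
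Let $y\in\Q\Lambda^nU$ satisfy $\cR_\HH(y)\in Q_\HH$. For an admissible $L$, the
refined regulator $\cR_H(y)$ is the image of $\cR_\HH(y)$ in $Q_H$.
\end{definition}

This is the map written $\cR_{\eta,H}$ in \cite{tan}, with
$\eta=w_1^*\wedge\dots\wedge w_n^*$. To evaluate it, attach to
$\phi\in\Hom(D_i,E)$ the $\Gamma$-linear map
\[
\tilde\phi:U\longrightarrow E[\Gamma],\qquad
\tilde\phi(u)=\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}u)\,\gamma .
\]
If $\alpha\in\Hom(\GG,\Z_p)$ has restrictions $\phi_i$ to the $D_i$, the
definitions give
\begin{equation}\label{e:evreg}
\ev_\alpha(\cR_\HH(y))=(\tilde\phi_1\wedge\dots\wedge\tilde\phi_n)(y).
\end{equation}
By the choice of the $u_j$, the matrix $(\tilde\delta_i(u_j))$ is the identity.
Hence $e_\chi u_1,\dots,e_\chi u_n$ are linearly independent, and they form a
basis of $U_\chi$ when $r_\chi=n$.

\subsection{The statement}

\begin{theorem}[Tan]\label{t:main}
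Under Assumption \ref{a:split}, we have $\theta_G\in I_H^n$ for every admissible
$L$. There is exactly one $\epsilon\in\Z_{(p)}\Lambda^n_{S,T}$ such that, for
every admissible $L$, the regulator $\cR_H(\epsilon)$ is defined and equals the
class of $\theta_G$ in $I_H^n/I_H^{n+1}$. It is the element \eqref{e:eps}.
\end{theorem}

The map $\tilde\delta_1\wedge\dots\wedge\tilde\delta_n$ is the classical
regulator, and it sends $\epsilon$ to $a$. So the theorem includes the $p$-part
of Rubin's conjecture, which is \cite[Theorem 1.1]{tan}.

\section{The vanishing of the leading term}\label{s:van}

In this section we show that a linear relation on the units forces the leading
term to vanish.

\begin{proposition}\label{p:van}
Let $\chi\ne1$, and let $\phi_i\in\Hom(D_i,E)$ satisfy
$\sum_i\chi(\tilde\phi_i(u))=0$ for all $u\in U$. Then
$P_\chi(\phi_1,\dots,\phi_n)=0$.
\end{proposition}

\begin{proof}
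We may assume that $\phi_1\ne0$. A cocycle for a character $\psi$ is a map $b$
with $b(gh)=b(g)+\psi(g)b(h)$.

\medskip\noindent
\textbf{Step 1}: \emph{There is a cocycle $b_0:\Pi\to E(\chi)$ that equals
$\phi_i$ on $\Pi_{v_i}$ for each $i$, and is a coboundary on $\Pi_v$ for
$v\in S\setminus S_0$.}
\medskip

At the place $\gamma w_i$ of $K$ take the homomorphism
$y\mapsto\chi(\gamma)\phi_i(\gamma^{-1}y)$, and at the other places of $S(K)$
take zero. By hypothesis their sum vanishes on $U$, which has finite index in the
$S(K)$-units. Lemma \ref{l:cft} gives $\beta\in\Hom(\Pi_K,E)$ with these
restrictions. Its uniqueness shows that $\beta(gzg^{-1})=\chi(g)\beta(z)$ for
$g\in\Pi$. So $\beta$ lies in $H^1(\Pi_K,E(\chi))^\Gamma=H^1(\Pi,E(\chi))$, and
extends to a cocycle $b_0$. For $v\in S\setminus S_0$, the class of $b_0$ on
$\Pi_v$ vanishes on an open subgroup. It is therefore torsion, and so zero.

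\medskip\noindent
\textbf{Step 2}: \emph{For every $m\ge1$ there are a character
$\psi:\Pi\to R_{m+1}^*$ lifting $\chi$ and a cocycle $b:\Pi\to R_m(\psi)$
lifting $b_0$ such that}
\begin{enumerate}
\item[(i)] \emph{$\psi=1+tb$ in $R_{m+1}$ on $\Pi_v$, for $v\in S_0$;}
\item[(ii)] \emph{$b$ is a coboundary on $\Pi_v$, for $v\in S\setminus S_0$.}
\end{enumerate}
\medskip

The characters lifting $\chi$ are the
$\chi\cdot\exp(\alpha_1t+\dots+\alpha_mt^m)$ with $\alpha_j\in\Hom(\Pi,E)$. They
all factor through $\GG$. Since $S_0\ne S$, Lemma \ref{l:as} lets us prescribe
each $\alpha_j$ freely on the $\Pi_{v_i}$. For $m=1$, take $b=b_0$ and let
$\alpha_1$ restrict to the $\phi_i$.

Suppose that $(\psi,b)$ is given at level $m$. We first lift $b$, using
\[
0\longrightarrow E(\chi)\xrightarrow{\ t^m\ }R_{m+1}(\psi)\longrightarrow
R_m(\psi)\longrightarrow0 .
\]
As $H^2(\Pi,E(\chi))=0$, the cocycle $b$ lifts to a cocycle
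$b':\Pi\to R_{m+1}(\psi)$. By (ii), for $v\in S\setminus S_0$ the class of $b'$
on $\Pi_v$ comes from $H^1(\Pi_v,E(\chi))$. Since $S\setminus S_0\ne S$, Lemma
\ref{l:as}(2) lets us cancel all these classes by subtracting $t^m$ times a
global cocycle. Then $b'$ satisfies (ii).

We next lift $\psi$. For $v\in S_0$ and $g,h\in\Pi_v$, condition (i) gives, in
$R_{m+2}$,
\[
1+tb'(gh)=1+tb'(g)+t\psi(g)b'(h)=\bigl(1+tb'(g)\bigr)\bigl(1+tb'(h)\bigr).
\]
So $1+tb'$ is a character $\Pi_v\to R_{m+2}^*$ lifting $\psi|_{\Pi_v}$, and the
coefficient of $t^{m+1}$ in its logarithm is a homomorphism $\Pi_v\to E$. Choose
$\alpha_{m+1}$ with these restrictions. Then
$\psi'=\chi\cdot\exp(\alpha_1t+\dots+\alpha_{m+1}t^{m+1})$ and $b'$ satisfy (i)
and (ii) at level $m+1$.

\medskip\noindent
\textbf{Step 3}: \emph{For $m=n+1$ we have $\psi(\theta)=0$ in $R_{n+1}$.}
\medskip

Let $N=\Gal(k_S/\LL)$. Since $\psi$ is trivial on $N$, the restriction of $b$ to
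$N$ is a homomorphism, and
\begin{equation}\label{e:equiv}
b(gzg^{-1})=\psi(g)b(z)\qquad(g\in\Pi,\ z\in N).
\end{equation}
By (i) and (ii), for every $v\in S$ the cocycle $b$ vanishes on the elements of
$\Pi_v$ at which $\psi=1$. With \eqref{e:equiv}, this shows that $b|_N$ kills all
inertia groups. So $b|_N$ factors through the Galois group $X$ of the maximal
unramified abelian extension of $\LL$.

We have $X=\varprojlim X_F$, where $F/k$ runs over the finite subextensions of
$\LL$ and $X_F$ is the corresponding group for $F$. Class field theory
identifies $\Pic^0(F)$, as a Galois module, with the subgroup of $X_F$ that acts
trivially on $\overline{\F}_q$. A commutator $z=ghg^{-1}h^{-1}$ in $\Pi$ lies in
$N$ and acts trivially on $\overline{\F}_q$. Hence $\theta$ annihilates its image
in $X$, by Proposition \ref{p:stick}. From \eqref{e:equiv} and continuity we get
\[
\psi(\theta)\,b(z)=0\quad\text{in }R_{n+1}.
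\]
Choose $g\in\Pi$ with $\chi(g)\ne1$ and $h\in\Pi_{v_1}$ with $\phi_1(h)\ne0$.
The cocycle relation gives
\[
b(z)=(\psi(g)-1)b(h)-(\psi(h)-1)b(g)\equiv(\chi(g)-1)\phi_1(h)\pmod t .
\]
Thus $b(z)$ is a unit of $R_{n+1}$, and $\psi(\theta)=0$.

\medskip
By (i) we have $\psi\equiv1+t\phi_i\pmod{t^2}$ on $D_i$. The proposition now
follows from \eqref{e:psitheta}.
\end{proof}

\section{The proof}\label{s:proof}

\subsection{A characterization of the determinant}

\begin{lemma}\label{l:det}
Let $f_i:W_i\to E^n$, $1\le i\le n$, be surjective linear maps. Let $B$ be a
multilinear form on $W_1\times\dots\times W_n$ that vanishes whenever
$\sum f_i(x_i)=0$. Then $B=c\cdot\det(f_1(x_1),\dots,f_n(x_n))$ for some $c\in E$.
\end{lemma}

\begin{proof}
Fix $i$ and the $x_j$ for $j\ne i$. Rescaling these $x_j$, we see that $B$
vanishes if $f_i(x_i)=\sum_{j\ne i}c_jf_j(x_j)$ with all $c_j\ne0$. As $f_i$ is
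surjective, every $x_i$ whose image lies in the span of the other $f_j(x_j)$ is a
difference of two such vectors. So $B$ vanishes there as well. It follows that
$B$ factors through the $f_i$, and that the induced form on $E^n$ is alternating.
\end{proof}

\subsection{The conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first assertion follows from Proposition \ref{p:incl} by projection to $G$.
Let $\epsilon$ be given by \eqref{e:eps}.

\medskip\noindent
\textbf{Step 1}: \emph{For all $\phi_i\in\Hom(D_i,E)$ we have}
\begin{equation}\label{e:key}
P(\phi_1,\dots,\phi_n)=a\det(\tilde\phi_i(u_j))
=(\tilde\phi_1\wedge\dots\wedge\tilde\phi_n)(\epsilon).
\end{equation}

We check this after applying each character $\chi$. Suppose first that
$\chi\ne1$ and $r_\chi=n$. For $\phi\in\Hom(D_i,E)$ put
$f_i(\phi)=(\chi(\tilde\phi(u_j)))_j\in E^n$. We have
$\chi(\tilde\phi(u))=|\Gamma|\,\phi(e_\chi u)$, and the $e_\chi u_j$ form a basis
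of $U_\chi$. So $f_i$ is surjective by Lemma \ref{l:leop}, and
$\sum f_i(\phi_i)=0$ is the hypothesis of Proposition \ref{p:van}. Lemma
\ref{l:det} gives $P_\chi=c\det(\chi(\tilde\phi_i(u_j)))$. Taking
$\phi_i=\delta_i$ and using \eqref{e:const}, we find $c=\chi(a)$.

For every other $\chi$, by \eqref{e:order} there is $v_0\in S\setminus S_0$ with
$\chi$ trivial on $\Pi_{v_0}$. Put $V=S_0\cup\{v_0\}$. The $V$-units of $k$ span
an $n$-dimensional subspace of $\Q U$, with a basis $y_1,\dots,y_n$ dual to
$\delta_1,\dots,\delta_n$. This time put $f_i(\phi)=(\phi(y_j))_j$, which is
again surjective by Lemma \ref{l:leop}. If $\sum f_i(\phi_i)=0$, then Lemma
\ref{l:cft} gives $\alpha\in\Hom(\Pi,E)$ equal to $\phi_i$ at each $v_i$ and to
zero at $v_0$. The character $\chi\cdot\exp(t\alpha)$ is trivial on $\GG_{v_0}$,
so $P_\chi(\phi_1,\dots,\phi_n)=0$ by \eqref{e:split} and \eqref{e:psitheta}.
Lemma \ref{l:det} and \eqref{e:const} now give
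\[
P_\chi(\phi_1,\dots,\phi_n)=\chi(a)\det(\phi_i(y_j)).
\]
If $r_\chi>n$, then $\chi(a)=0$ and $\chi$ kills both sides of \eqref{e:key}.
Otherwise $\chi=1$ and $V=S$. In that case $y_j=\sum_\gamma\gamma u_j$, so
$\phi_i(y_j)=\chi(\tilde\phi_i(u_j))$, as required.

\medskip\noindent
\textbf{Step 2}: \emph{$\cR_H(\epsilon)$ is the class of $\theta_G$.}
\medskip

By \eqref{e:evtheta}, \eqref{e:evreg} and \eqref{e:key}, every $\ev_\alpha$ takes
the same value on $\cR_\HH(\epsilon)$ and on the class of $\theta$. These two
elements are equal by Lemma \ref{l:ev}. In particular
$\cR_\HH(\epsilon)\in Q_\HH$, and we may project to any $Q_H$.

\medskip\noindent
\textbf{Step 3}: \emph{$\epsilon\in\Z_{(p)}\Lambda^n_{S,T}$.}
\medskip

If $r_\chi>n$, then $e_\chi\epsilon=0$ because $\chi(a)=0$. Let
$\Phi_1,\dots,\Phi_n\in\Hom_\Gamma(U,\Z[\Gamma])$. By Lemma \ref{l:leop}, the
coefficient of the identity in $\Phi_i$ extends to some
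$\phi_i\in\Hom(D_i,\Z_p)$, and then $\Phi_i=\tilde\phi_i$. By \eqref{e:key},
\[
(\Phi_1\wedge\dots\wedge\Phi_n)(\epsilon)=P(\phi_1,\dots,\phi_n)
\in\Q[\Gamma]\cap\Z_p[\Gamma]=\Z_{(p)}[\Gamma].
\]
Since $\Hom_\Gamma(U,\Z[\Gamma])$ is finitely generated, one integer prime to $p$
clears all these denominators.

\medskip\noindent
\textbf{Step 4}: \emph{$\epsilon$ is unique.}
\medskip

Let $\epsilon'\in\Z_{(p)}\Lambda^n_{S,T}$ be another solution. Applying
$\ev_{\deg}$ gives
$(\tilde\delta_1\wedge\dots\wedge\tilde\delta_n)(\epsilon')=a$. If $r_\chi=n$,
then $e_\chi\epsilon'$ is a scalar multiple of
$e_\chi(u_1\wedge\dots\wedge u_n)$, and this equation shows that the scalar is
$\chi(a)$. If $r_\chi>n$, then $e_\chi\epsilon'=0$. So
$e_\chi\epsilon'=e_\chi\epsilon$ for every $\chi$.
\end{proof}

\begin{remark}\label{r:frob}
In \cite{tan}, $[v]$ is simply called the Frobenius element. If it is read as
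the arithmetic Frobenius, then $\gamma$ must act on units and places through
$\gamma^{-1}$. The involution $g\mapsto g^{-1}$ of $\Z[[G]]$ turns Theorem
\ref{t:main} into exactly that formulation. The two conventions cannot be chosen
independently. Indeed, if $r_\chi=n$ and $\chi^2\ne1$, then \eqref{e:key} makes
$P_\chi$ a non-zero determinant on $U_\chi$, and by Lemma \ref{l:leop} it is not
also a determinant on $U_{\chi^{-1}}$.
\end{remark}

\end{document}
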